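\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Long Range Scattering for the Maxwell-Schr\"odinger System\\ with Large Data of Low Regularity and no Support Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct modified wave operators for the Maxwell-Schr\"odinger system in space dimension 3, in the Coulomb gauge. The asymptotic data are of arbitrary size, and the Fourier transform $w$ of the Schr\"odinger datum is subject to no support condition. If $\langle\xi\rangle w\in H^s$ with $s>1$, we prove that the solution with the prescribed asymptotic behaviour exists and is unique. If $w$ is bounded and decays at infinity, then $w\in H^s$ with any $s>0$ suffices for the existence of a global finite energy solution, with convergence in the energy norm. This answers a question of Ginibre and Velo, whose result for large data requires that $w$ belong to $H^5$ and vanish near the unit sphere.
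\end{abstract}

\noindent MS Classification: Primary 35P25. Secondary 35B40, 35Q40.

\noindent Key words: Long range scattering, modified wave operators, Maxwell-Schr\"odinger system.

\section{Introduction}

The subject of this paper is the scattering theory of the Maxwell-Schr\"odinger (MS) system in $\R^{3+1}$, and specifically the construction of its modified wave operators. In the Coulomb gauge $\nabla\cdot A=0$ the system reads
\begin{equation}\label{MS}
i\partial_tu=-\tfrac12\Delta_Au+\phi u,\qquad \Box A=PJ,\qquad \phi=(-\Delta)^{-1}\rho,
\end{equation}
where $\rho=|u|^2$, $J=\im\bar u\nabla_Au$, $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A^2$, $\Box=\partial_t^2-\Delta$, and $P$ is the orthogonal projection on divergence free fields. Global weak solutions of finite energy were obtained in \cite{GNS}. Global well-posedness was proved in \cite{NW} above the energy space and in \cite{BT} in that space.

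The potentials generated by a dispersing charge decay like $t^{-1}$, so that the asymptotic form of $u$ contains a logarithmic phase. The problem is to find a solution with such an asymptotic form for given data $(u_+,A_+,\dot A_+)$. We write $w=\F u_+$ for the Fourier transform of $u_+$.

Two approaches have been used. The first one goes back to Ozawa \cite{O} and requires $u_+$ to be small. Tsutsumi \cite{T} applied it to \eqref{MS} under the support condition
\begin{equation}\label{supp}
\operatorname{Supp}w\subset\{\xi:\ ||\xi|-1|\ge c\}\quad\text{for some }c>0,
\end{equation}
which keeps the particle away from the light cone. That condition was removed for small $u_+$ by Shimomura \cite{S} and by Ginibre and Velo \cite{GVs}.

The second approach separates amplitude and phase, as in \cite{HN}, and allows large data. Ginibre and Velo used it first for $A_+=\dot A_+=0$ \cite{GV1}, and then for general Maxwell data \cite{GV2}, assuming \eqref{supp} together with $w\in H^5$ and $\xi w\in H^4$. They studied uniqueness in \cite{GVu}. In the review \cite{GVr} they ask whether \eqref{supp} can be removed from the large data theory. Liu and Wada \cite{LW} have since treated large data in the Lorenz gauge. We know of no earlier answer to that question.

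We remove \eqref{supp} and at the same time lower the regularity of $w$. Proposition 2.1 gives existence and uniqueness when $\langle\xi\rangle w\in H^s$ with $s>1$. Proposition 2.2 gives existence for every $s>0$ when $\langle\xi\rangle^6w$ is bounded. For instance $w$ may be any multiple of the characteristic function of any ball. We do not reach arbitrary data of finite energy (see Remark 2.2).

Several ingredients come from earlier work. The asymptotic phase is that of \cite{GVs}. Absorbing only the low frequencies of the potential into a phase is an idea of \cite{GV1,GV2}. Estimating the Schr\"odinger equation as a linear equation in the potential of the solution itself is in the spirit of Nakanishi's method \cite{N,GVw}. The cancellations due to $P$ are exploited in \cite{GV2,NW}, and Section 6 uses a modulated energy in the sense of \cite{B}.

Section 2 describes the construction and states the results, and Section 3 collects preliminary estimates. Section 4 treats the linear Schr\"odinger equation. Sections 5 and 6 contain uniform estimates for the Cauchy problem with large initial time, for the two classes of data. In Section 7 we let that time tend to infinity and prove uniqueness.

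\section{Heuristics and statement of the results}

Let $U(t)=\exp(it\Delta/2)$, $\omega=(-\Delta)^{1/2}$, $p=-i\nabla$, $\partial=(\partial_t,\nabla)$ and $y=x/t$. We set
\[
F^\flat(t,y)=F(t,ty),\qquad (\M f)(t,x)=(it)^{-3/2}e^{ix^2/2t}f(t,x/t).
\]
Derivatives and norms of $f$ and $F^\flat$ refer to the variables $(t,y)$. One has $U(t)\F^{-1}=\M U(-1/t)$. The operator $L=i\partial_t+\frac12\Delta_A-\phi$ satisfies
\begin{equation}\label{LM}
L\M f=\M\Big\{i\partial_t+\frac{\Delta}{2t^2}-\frac itA^\flat\cdot\nabla-\frac12(A^\flat)^2-\phi^\flat+y\cdot A^\flat\Big\}f .
\end{equation}
For $t\le t_1\le\infty$, the solution of $\Box B=PJ$ with zero data at $t_1$ is
\[
(\K_{t_1}J)(t)=\int_t^{t_1}\omega^{-1}\sin(\omega(t'-t))PJ(t')\,dt' .
\]

The asymptotic data determine the divergence free wave $A_0=(\cos\omega t)A_++\omega^{-1}(\sin\omega t)\dot A_+$ and the functions
\[
\rho_a=t^{-3}|w(y)|^2,\qquad J_a=y\rho_a,\qquad \phi_a=(-\Delta)^{-1}\rho_a,\qquad A_a=\K_\infty J_a .
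\]
The last two are homogeneous of degree $-1$ in $(t,x)$. In view of \eqref{LM}, the asymptotic form of $u$ is
\begin{equation}\label{ua}
u_a(t)=U(t)\F^{-1}e^{-i\varphi\ln t}w,\qquad \varphi(\xi)=\phi_a(1,\xi)-\xi\cdot A_a(1,\xi).
\end{equation}

We solve \eqref{MS} backward from a large finite time $t_1$ and compare $u$ with a function $v$ whose phase depends on the solution. Fix $\beta=1/12$ and a radial $\eta\ge0$ in $C_0^\infty(|y|<1)$ with integral one. Let $\Pi_t$ be the convolution in $y$ with $t^{3\beta}\eta(t^\beta\,\cdot)$, and let $V_a=\phi_a-y\cdot\K_{t_1}J_a$. For a real potential $V$, to be chosen in Sections 5 and 6, we define
\begin{gather}
\Phi_a=\int_1^tV_a^\flat\,dt',\qquad \Psi=-\int_t^{t_1}(V-V_a)^\flat\,dt',\qquad \Phi=\Phi_a+\Psi,\label{Phi}\\
\Theta=\Pi_t\Phi,\qquad w_t=\Pi_tw,\qquad f=e^{-i\Theta}w_t,\qquad v=\M f.\label{v}
\end{gather}
Thus $\partial_t\Phi=V^\flat$, and $v(t_1)$ does not depend on $V$. The initial condition is
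\begin{equation}\label{data}
u(t_1)=v(t_1),\qquad (A,\partial_tA)(t_1)=(A_0,\partial_tA_0)(t_1).
\end{equation}
Hence $A=A_0+A'$ with $A'=\K_{t_1}J$. The part of the interaction which is linear in $u-v$ and has a large coefficient will be absorbed by $\Psi$.

The reason for \eqref{supp} in \cite{GV2} is that a $y$ derivative of $A_0^\flat$ costs a factor $t$ near $|y|=1$, while the solutions there carry three such derivatives. For the first result we use only one derivative in $y$ and one in $x$. The structure of $\curl J$ allows the estimates to close at that level. For the second result we use only charge and energy. The radiation emitted by the error at much later times is then controlled only in measure and in energy, and we damp $v$ on the small set where that radiation is large.

Let $H^{1,1}=\{h:\langle x\rangle h\in H^1\}$ and $S=t\partial_t+x\cdot\nabla+1$. We consider two sets of assumptions. The bounds on $A_0$ are required for $t\ge1$.

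\medskip\noindent(H1) $\langle\xi\rangle w\in H^s$ for some $s>1$, and for $k=0,1,2$ and $r=2,\infty$,
\[
\|\nabla^kA_0\|_r+\|\nabla^k(x\cdot A_0)\|_r+\|\partial_tA_0\|_r\le Ct^{-1+2/r},\qquad\|SA_0\|_\infty\le Ct^{-1}.
\]
(H2) $w\in H^s$ for some $s>0$, $\langle\xi\rangle^6w\in L^\infty$, and
\[
\|A_0\|_{H^1}+\|\partial_tA_0\|_2+t\|\partial_tA_0\|_\infty\le C .
\]

By a \emph{finite energy solution} we mean a distributional solution of \eqref{MS} with $\nabla\cdot A=0$ such that $(u,A,\partial_tA)$ is locally bounded and weakly continuous in $H^1\times\dot H^1\times L^2$. Here $\dot H^1\subset L^6$.

\begin{proposition}\label{main1}
Assume {\rm(H1)}.

{\rm(1)} There exist $\alpha=\alpha(s)>0$, $T\ge1$ and a finite energy solution on $\R$ such that, for $t\ge T$,
\begin{align}
\|U(-t)(u-u_a)(t)\|_{H^{1,1}}&\le Ct^{-\alpha},\label{r1}\\
\|\partial(A-A_0-A_a)(t)\|_2&\le Ct^{-1/2-\alpha}.\label{r2}
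\end{align}

{\rm(2)} Let $T'\ge1$. There is at most one finite energy solution on $[T',\infty)$ which satisfies \eqref{r1} there for some $C,\alpha>0$ and for which $\|\partial(A-A_0)(t)\|_2\to0$ as $t\to\infty$.
\end{proposition}

\begin{proposition}\label{main2}
Assume {\rm(H2)}. There exist $\alpha=\alpha(s)>0$, $T\ge1$ and a finite energy solution on $\R$ such that, for $t\ge T$,
\[
\|(u-u_a)(t)\|_{H^1}+\|\partial(A-A_0)(t)\|_2\le Ct^{-\alpha}.
\]
\end{proposition}

\begin{remark}
The conditions on $A_0$ are standard decay estimates. Since $x\cdot A_0$ and $SA_0$ are again free waves, they hold for all divergence free Schwartz data. Those in (H2) hold as soon as $A_+,\omega^{-1}\dot A_+\in H^1$ and $\nabla^3A_+,\nabla^2\dot A_+\in L^1$, and they follow from the assumptions of \cite{GV2}. In (H1) we use the derivatives $\nabla^2$ where \cite{GV2} uses $S\nabla$, and we do not need the decay condition (6.91) of that paper. The condition on $w$ in (H1) is weaker than that of \cite{GV2}. Under their assumptions, Ginibre and Velo obtain more regular solutions and a finer expansion, which we do not recover.
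\end{remark}

\begin{remark}
The statement one would like to have is an existence result for all data of finite energy, with a suitable phase. We do not prove it. The boundedness of $w$ is essential to our proof of Proposition \ref{main2}, and we do not claim uniqueness in that proposition. The exponent 6 and the rates $\alpha$ have not been optimized.
\end{remark}

\section{Notation and preliminary estimates}

We write $\|\cdot\|_r$ for the norm in $L^r(\R^3)$, $\langle h_1,h_2\rangle=\int\bar h_1h_2$ and $\delta(r)=3/2-3/r$. Repeated indices are summed, and $t\ge1$ in all estimates. The constants implied by $\ls$ depend only on $s$ and on the bounds in (H1) or (H2). We write $F\prec H$ if $F\le C_\epsilon t^\epsilon H$ for every $\epsilon>0$, with the same dependence of $C_\epsilon$.

The operator $G=x-tp=U(t)xU(-t)$ satisfies
\begin{equation}\label{G}
G\M=\M\,i\nabla,\qquad p\M=\M(y-it^{-1}\nabla),\qquad it\nabla(\bar h_1h_2)=\bar h_1Gh_2-\overline{Gh_1}\,h_2 .
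\end{equation}
We use the norms
\begin{gather*}
\|h\|_X=\|h\|_{H^1}+\|Gh\|_{H^1}\simeq\|U(-t)h\|_{H^{1,1}},\qquad\|f\|_{Y^k}=\|\jy f\|_{H^k},\\
\|m\|_M=\|m\|_\infty+\|\nabla m\|_3+\|\jy^{-1}\nabla^2m\|_3,\qquad [F]=\|\omega^{1/3}F\|_3 .
\end{gather*}
Note that $\|F\|_{9/2}\ls[F]$, $[F^\flat]=t^{-2/3}[F]$ and $[\nabla F^\flat]=t^{1/3}[\nabla F]$.

\begin{lemma}\label{lX}
For $2\le r\le6$ and $\delta=\delta(r)$,
\begin{gather}
\|h\|_r\ls t^{-\delta}\|h\|_2^{1-\delta}\|Gh\|_2^{\delta},\qquad
\|\jy h\|_r+\|\nabla h\|_r\ls t^{-\delta}\|h\|_X,\label{sob}\\
\|mh\|_X\ls\|m\|_M\|h\|_X,\qquad\|\M f\|_X\ls\|f\|_{Y^1}+t^{-1}\|f\|_{Y^2}.\label{mult}
\end{gather}
\end{lemma}
\begin{proof}
The first estimate is the Sobolev inequality for $e^{-ix^2/2t}h$. The second follows from it and from $yh=ph+t^{-1}Gh$. For the third we expand
\[
|\nabla G(mh)|\ls|m||\nabla Gh|+|\nabla m|\big(|Gh|+t|\nabla h|\big)+t|\nabla^2m||h|
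\]
and use \eqref{sob} with $r=6$. The lower order terms are treated in the same way. The last estimate follows from \eqref{G}.
\end{proof}

We measure currents by
\[
N(J)=\|J\|_{3/2}+t^{1/2}\|J\|_2+t\|\curl J\|_{3/2}+t\|\nabla\curl J\|_{3/2}+\|x\times\curl J\|_{3/2}.
\]

\begin{lemma}\label{lJ}
Let $J=\im(\bar h_1\nabla h_2+\bar h_2\nabla h_1)$, or let $J=\re\bar h_1h_2$ with $h_2$ vector valued. Then $N(J)\ls t^{-1}\|h_1\|_X\|h_2\|_X$.
\end{lemma}
\begin{proof}
In the first case it suffices, by polarization, to consider $J=\im\bar h\nabla h$. Then $\partial_jJ_k-\partial_kJ_j=2\im\overline{\partial_jh}\,\partial_kh$, and \eqref{G} gives
\[
t|\nabla J|\ls|Gh||\nabla h|+|h||G\nabla h|,\qquad t|\nabla\curl J|\ls|\nabla h||G\nabla h| .
\]
Writing $x_k=G_k-it\partial_k$, we find
\[
(x\times\curl J)_j=2\im\big(\overline{\partial_jh}\,G_k\partial_kh\big)-2t\,\partial_k\re\big(\overline{\partial_jh}\,\partial_kh\big)+t\,\partial_j|\nabla h|^2 .
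\]
By \eqref{G} again, this is bounded by $C|\nabla h||G\nabla h|$. In the second case, $t\jy|\nabla J|+t|\nabla^2J|$ is bounded by the sum of
\[
C\big(\jy|h_i|+|\nabla h_i|\big)|Gh_j|+C|h_i||\nabla Gh_j|
\]
over $\{i,j\}=\{1,2\}$. In each product we put the factor containing $G$ in $L^2$ and the other one in $L^6$, and apply \eqref{sob}. The first two terms of $N(J)$ are estimated directly by \eqref{sob}.
\end{proof}

\begin{lemma}\label{lK}
Let $J$ be bounded in $t$ with values in the Schwartz space $\mathcal S$, let $B=\K_{t_1}J$ with $t_1<\infty$, and let $I(\gamma)=\int_t^{t_1}(t'-t)^{-1/3}\gamma(t')\,dt'$. Then, for $k=0,1$,
\begin{gather}
[B]\ls I(\|PJ\|_{3/2}),\qquad[\nabla^{k+1}B]\ls I(\|\nabla^k\curl J\|_{3/2}),\label{K1}\\
[\nabla(x\cdot B)]\ls I(\|x\times\curl J\|_{3/2}),\qquad\|x\cdot B\|_\infty\ls\int_t^{t_1}\|x\times\curl J\|_{3/2}\,dt'.\label{K2}
\end{gather}
The first estimate extends to any $J$ and any $t_1\le\infty$ for which its right hand side is finite. For $\phi=(-\Delta)^{-1}\rho$,
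\begin{equation}\label{coul}
[\phi]\ls\|\rho\|_{9/8},\quad[\nabla\phi]\ls\|\rho\|_{9/5},\quad\|\nabla^2\phi\|_3\ls\|\rho\|_3,\quad\|\phi\|_\infty\ls\|\rho\|_1^{1/3}\|\rho\|_2^{2/3}.
\end{equation}
\end{lemma}
\begin{proof}
We use the dispersive estimate $\|\omega^{-2/3}\sin(\omega\tau)h\|_3\ls\tau^{-1/3}\|h\|_{3/2}$ of \cite{Br,P}. Together with $-\Delta PJ=\curl\curl J$, it yields \eqref{K1}. Since $B$ and $PJ$ are divergence free,
\[
\Box(x\cdot B)=x\cdot PJ,\qquad\Delta(x\cdot PJ)=\nabla\cdot(x\times\curl J).
\]
Hence $\|\nabla(x\cdot PJ)\|_{3/2}\ls\|x\times\curl J\|_{3/2}$, which gives the first part of \eqref{K2}. The second part follows from Kirchhoff's formula, since integration along rays gives
\[
|\omega^{-1}\sin(\omega\tau)h(x)|\le\tau\int_{|z|>\tau}|z|^{-2}|\nabla h(x+z)|\,dz\ls\|\nabla h\|_{3/2}.
\]
The estimates \eqref{coul} are classical potential estimates.
\end{proof}

Let $\dot\Pi_t=\partial_t\Pi_t$. The operators $\Pi_t-1$ and $t\dot\Pi_t$ act at the scale $t^{-\beta}$ and annihilate constants. If $D_t$ is either of them, then
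\begin{equation}\label{moll}
\|D_tF\|_3\ls t^{-\beta/3}[F],\qquad\|D_tF\|_\infty\ls t^{-\beta/3}[\nabla F],\qquad\|\nabla^k\Pi_tF\|_\infty\ls t^{(k+2/3)\beta}[F].
\end{equation}
Since $y\eta(y)$ is a gradient,
\begin{equation}\label{rad}
\Pi_t(y\cdot B)=y\cdot\Pi_tB\qquad\text{if }\nabla\cdot B=0 .
\end{equation}

In Sections 4--6, unless stated otherwise, $w\in C_0^\infty$ and $A_0$ has data in $H^\infty=\bigcap_kH^k$. No constant depends on these qualitative assumptions or on the time interval. By Theorems 1.1 and 1.2 of \cite{NW}, whose normalization differs from ours by a rescaling, data in $H^k\times H^k\times H^{k-1}$ with $k\ge2$ and with divergence free Maxwell part give rise to a unique global solution, continuous in that space. Thus \eqref{data} defines a global smooth solution. It conserves $\|u\|_2$ and
\[
\mathcal E=\tfrac12\big(\|\nabla_Au\|_2^2+\|\partial A\|_2^2+\|\nabla\phi\|_2^2\big).
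\]
Since $[L,x]=\nabla_A$ and the coefficients of $L$ are smooth with bounded derivatives, all weights propagate, so that $u\in C^1(\R,\mathcal S)$. This justifies the computations below. We shall repeatedly use
\begin{gather}
\frac d{dt}\re\langle h_1,h_2\rangle=\im\langle h_1,Lh_2\rangle+\im\langle h_2,Lh_1\rangle,\label{dt}\\
[L,m]=i\partial_tm+i\nabla m\cdot(p-A)+\tfrac12\Delta m .\label{Lm}
\end{gather}

\section{The linear Schr\"odinger equation}

In this section we estimate the solutions of the inhomogeneous linear equation in $X$. The coefficient $\|\nabla A_0\|_\infty$ is of order $t^{-1}$ with a large constant, so that a direct use of Gronwall's inequality would lose a large power of $t$. We remove the corresponding terms by correcting the norms. Define
\[
W_p=-\phi-\tfrac12A^2,\qquad W_G=-tW_p-x\cdot A .
\]

\begin{proposition}\label{lin}
Let $A=A_0+A'$ be divergence free, with $A_0$ as in {\rm(H1)}. Assume that on $[t_0,t_1]$
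\begin{gather}
\|A'\|_\infty\prec t^{-1},\qquad\|\nabla A'\|_\infty+\|\nabla^2A'\|_3+\|\nabla W_p\|_{9/2}\prec t^{-4/3},\label{h1}\\
\|\nabla W_G\|_{9/2}+\|\jy^{-1}\nabla^2W_G\|_3\prec t^{-1/3}.\label{h2}
\end{gather}
Let $a>0$ and let $q\in C^1([t_0,t_1],\mathcal S)$ satisfy $q(t_1)=0$ and $\|Lq\|_X\prec t^{-1-2a}$. Then $\|q\|_X\prec t^{-2a}$.
\end{proposition}
\begin{proof}
Let $\Gamma$ denote $p$ or $G$, and set $c_p=1$, $c_G=-t$. From $L=i\partial_t-\frac12p^2+A\cdot p+W_p$ and $tp=x-G$ we obtain
\begin{equation}\label{comm}
[L,\Gamma_j]=i(\partial_jA_l)\Gamma_l+i\partial_jW_\Gamma,\qquad[\Gamma_j,m]=-ic_\Gamma\partial_jm .
\end{equation}
By \eqref{h1}, \eqref{h2} and the Sobolev inequality for $\|h\|_{18/5}$, in its usual form for $p$ and in the form \eqref{sob} for $G$,
\begin{equation}\label{comm2}
\|(\nabla W_\Gamma)h\|_2\prec t^{-1}\|h\|_2^{1/3}\|\Gamma h\|_2^{2/3},\qquad\|[L,\Gamma]h\|_2\prec t^{-1}(\|h\|_2+\|\Gamma h\|_2).
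\end{equation}

\emph{The correction.} The operator $K=c_\Gamma A_0\cdot\Gamma$ is symmetric because $\nabla\cdot A_0=0$. Let
\[
k_\Gamma(h)=\langle h,Kh\rangle,\qquad Q_\Gamma(h)=\re\langle\Gamma_jh,(\partial_jA_{0l})\Gamma_lh\rangle .
\]
Then $|k_\Gamma(h)|\ls\|h\|_2\|\Gamma h\|_2$. By \eqref{Lm} and \eqref{comm},
\[
[L,K]=i\Gamma_j(\partial_jA_{0l})\Gamma_l-\tfrac12c_\Gamma(\Delta A_0)\cdot\Gamma+ib_\Gamma\cdot\Gamma+c_\Gamma A_0\cdot[L,\Gamma],
\]
where $b_p=\partial_tA_0-(A\cdot\nabla)A_0$ and $b_G=-SA_0+t(A\cdot\nabla)A_0$. In both cases $\|b_\Gamma\|_\infty\prec t^{-1}$. By \eqref{dt},
\[
\frac d{dt}k_\Gamma(h)=2\im\langle Kh,Lh\rangle+\im\langle h,[L,K]h\rangle .
\]
The term with $\Delta A_0$ is symmetric and does not contribute. Therefore
\begin{equation}\label{corr}
\Big|\frac d{dt}k_\Gamma(h)-Q_\Gamma(h)\Big|\prec(\|h\|_2+\|\Gamma h\|_2)(\|Lh\|_2+t^{-1}\|h\|_2).
\end{equation}

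\emph{The corrected norms.} Let $n_{-1}=0$, $n_0=\|q\|_2$, $n_1=n_0+\|pq\|_2+\|Gq\|_2$ and $n_2=\|q\|_X$. With $z_{jk}=p_jG_kq$, define $e_0=n_0^2$ and
\begin{align*}
e_1&=\sum_\Gamma\big(\tfrac12\|\Gamma q\|_2^2-k_\Gamma(q)\big)+C_1e_0,\\
e_2&=\tfrac12\|z\|_2^2-\sum_j\big(k_p(G_jq)+k_G(p_jq)\big)+C_2e_1 .
\end{align*}
For large enough $C_1$ and $C_2$ we have $e_\nu\simeq n_\nu^2$. We claim that, for $\nu=0,1,2$,
\begin{equation}\label{e}
|\dot e_\nu|\prec n_\nu\big(\|Lq\|_X+t^{-4/3}n_\nu+t^{-1}n_{\nu-1}^{1/3}n_\nu^{2/3}\big).
\end{equation}
For $\nu=0$ this follows from \eqref{dt}. For $\nu=1$, the part $i(\partial_jA_{0l})\Gamma_l$ of $[L,\Gamma_j]$ contributes $Q_\Gamma(q)$ to the derivative of $\frac12\|\Gamma q\|_2^2$. That contribution is cancelled by \eqref{corr}, and the other terms are estimated by \eqref{h1} and \eqref{comm2}.

For $\nu=2$ we compute
\begin{align*}
Lz_{jk}={}&p_jG_kLq+i(\partial_jA_l)z_{lk}+i(\partial_kA_l)z_{jl}+(\partial_j\partial_kA_l)G_lq\\
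&+i(\partial_jW_p)G_kq+i(\partial_kW_G)p_jq+(\partial_j\partial_kW_G)q .
\end{align*}
Since $z_{jk}=G_kp_jq-i\delta_{jk}q$, the $A_0$ parts of the second and third terms contribute
\[
\sum_j\big(Q_p(G_jq)+Q_G(p_jq)\big)+O(t^{-1}n_0n_2)
\]
to the derivative of $\frac12\|z\|_2^2$. The sum is cancelled by \eqref{corr}, whose right hand side is $\prec n_2(\|Lq\|_X+t^{-1}n_1)$ in view of \eqref{comm2}. The $A'$ parts of those two terms are $\prec t^{-4/3}n_2$ in $L^2$. The last four terms are estimated in $L^2$ respectively by
\begin{gather*}
\|\nabla^2A_0\|_\infty n_1+\|\nabla^2A'\|_3\|Gq\|_6\prec t^{-1}n_1+t^{-4/3}n_2,\qquad
\|\nabla W_p\|_{9/2}\|Gq\|_{18/5}\prec t^{-4/3}n_2,\\
\|\nabla W_G\|_{9/2}\|pq\|_{18/5}\prec t^{-1}n_1^{1/3}n_2^{2/3},\qquad
\|\jy^{-1}\nabla^2W_G\|_3\|\jy q\|_6\prec t^{-4/3}n_2 .
\end{gather*}
This proves \eqref{e}. By Young's inequality,
\[
\Big|\frac d{dt}e_\nu^{1/2}\Big|\le\big(at^{-1}+Ct^{-5/4}\big)e_\nu^{1/2}+C_\epsilon t^\epsilon\big(\|Lq\|_X+t^{-1}n_{\nu-1}\big).
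\]
Integrating from $t_1$, we obtain $n_\nu\prec t^{-2a}$ successively for $\nu=0,1,2$.
\end{proof}

\section{The Cauchy problem with large initial time for $s>1$}

In this section we assume (H1). We may suppose that $s\le4/3$, and we set $2a=\beta(s-1)\le\beta/3$. The first lemma does not require $w$ to be smooth.

\begin{lemma}\label{lv}
Let $f$ and $v$ be defined by \eqref{v}, where $\Phi=\Phi_a+\Psi$ is real, $[\nabla\Phi_a]\prec1$ and $[\nabla\Psi]\le1$. Then
\begin{equation}\label{f}
\|w_t-w\|_{Y^1}+t\|\partial_tw_t\|_{Y^1}\ls t^{-2a},\qquad\|f\|_{Y^k}\ls t^{k\beta}\ \ (k\le4),\qquad\|v\|_X\prec1 .
\end{equation}
If in addition $\|\Psi\|_\infty+[\nabla\Psi]\prec t^{-a}$, then
\begin{equation}\label{vua}
\|v-U(t)\F^{-1}e^{-i\Phi_a}w\|_X\prec t^{-a}.
\end{equation}
\end{lemma}
\begin{proof}
The first estimate is the usual one for a mollifier, since $w,yw\in H^s$ and $[y,\Pi_t]$ is a convolution whose kernel is $O(t^{-\beta})$ in $L^1$. By \eqref{moll}, $\|\nabla^j\Theta\|_\infty\ls t^{j\beta}$ for $j\ge1$, which gives the second estimate. Multiplication by $m$ has norm $\ls\|m\|_\infty+\|\nabla m\|_{L^3+L^{9/2}}$ in $Y^1$. Hence multiplication by $e^{-i\Theta}$ or by $e^{-i\Phi_a}$ has norm $\prec1$, and the third estimate follows from \eqref{mult}.

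Next, $\Theta-\Phi_a=(\Pi_t-1)\Phi_a+\Pi_t\Psi$. By \eqref{moll} and the same multiplier bound, $\|f-e^{-i\Phi_a}w\|_{Y^1}\prec t^{-a}$. Finally $\|U(t)\F^{-1}h\|_X\simeq\|h\|_{Y^1}$ and
\[
\|v-U(t)\F^{-1}f\|_X\ls\|(1-U(-1/t))f\|_{Y^2}\ls t^{-1}\|f\|_{Y^4}\ls t^{-2/3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{ap1}
There is $T$ such that for every $t_1>T$ the solution defined by \eqref{data} satisfies, on $[T,t_1]$,
\[
\|u-U(t)\F^{-1}e^{-i\Phi_a}w\|_X\prec t^{-a},\qquad\|\partial(A'-\K_{t_1}J_a)\|_2\prec t^{-1/2-a}.
\]
Moreover $[\nabla\Phi_a]\ls\ln t$ on $[1,t_1]$.
\end{proposition}
\begin{proof}
Since $\langle y\rangle w\in H^1$, we have $\||x|\nabla J_a\|_{3/2}\ls t^{-1}$ and $\|\rho_a\|_{9/5}\ls t^{-4/3}$. By Lemma \ref{lK}, $[\nabla V_a^\flat]\ls t^{-1}$, which proves the last statement.

We choose $V=\phi-y\cdot A'$ in \eqref{Phi} and set $q=u-v$. Suppose that on some interval $[t_0,t_1]$ with $t_0\ge T$,
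\begin{equation}\label{boot1}
\|q\|_X\le t^{-a},\qquad[\nabla\Psi]\le1,\qquad\|A'\|_M\le t^{-1/3}.
\end{equation}
The three left hand sides are continuous in $t$ and vanish at $t_1$. We shall improve each of the three bounds by a power of $t$. For $T$ large enough, \eqref{boot1} then holds on all of $[T,t_1]$.

\emph{Step 1. The potentials.} By \eqref{f}, $\|u\|_X\prec1$. By (H1) and interpolation,
\[
\|A_0\|_M+\|x\cdot A_0\|_M\ls t^{-1/3},\qquad\|\nabla A_0\|_{9/2}+\|\nabla(x\cdot A_0)\|_{9/2}\ls t^{-5/9}.
\]
Thus $\|Au\|_X\prec t^{-1/3}$. Lemma \ref{lJ} gives $N(A\rho)\prec t^{-4/3}$ and $N(J)\prec t^{-1}$, while $\|\rho\|_r\prec t^{-3+3/r}$ for $1\le r\le3$. By Lemma \ref{lK},
\[
[A']\prec t^{-1/3},\qquad[\nabla A']+[\nabla^2A']+[\nabla\phi]+[\nabla V]\prec t^{-4/3},\qquad\|\nabla^2\phi\|_3\prec t^{-2}.
\]
Interpolation and the Sobolev inequality yield
\[
\|A'\|_\infty+\|\nabla A'\|_3\prec t^{-1},\qquad\|\nabla A'\|_\infty+\|\nabla^2A'\|_3\prec t^{-4/3}.
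\]
In particular $\|A'\|_M\prec t^{-1}$, which improves the third bound in \eqref{boot1}. It also follows that
\begin{equation}\label{V}
[\nabla V^\flat]\prec t^{-1},\qquad\|\jy^{-1}\nabla^2V\|_3+\|A^2\|_M+\|\nabla A^2\|_{9/2}\prec t^{-4/3}.
\end{equation}
Since $W_G=tV+\frac t2A^2-x\cdot A_0$, the assumptions \eqref{h1} and \eqref{h2} are satisfied.

\emph{Step 2. The phase.} We write
\[
J-J_a=\im(\bar u\nabla u-\bar v\nabla v)-A\rho+t^{-3}j(y),\qquad j=y(|w_t|^2-|w|^2)+t^{-1}\im\bar f\nabla f .
\]
By Lemma \ref{lJ} and \eqref{boot1}, the first two terms have $N(\cdot)\prec t^{-1-a}$. By \eqref{f},
\[
\|j\|_2+\||y|\nabla j\|_{3/2}\ls\|w_t-w\|_{Y^1}+t^{-1}\|f\|_{Y^2}^2\ls t^{-2a}.
\]
Therefore
\begin{equation}\label{dJ}
t^{1/2}\|J-J_a\|_2+\|x\times\curl(J-J_a)\|_{3/2}\prec t^{-1-a}.
\end{equation}
Similarly $\|\rho-\rho_a\|_r\prec t^{-3+3/r-a}$ for $1\le r\le3$. By \eqref{K2} and \eqref{coul}, $\|(V-V_a)^\flat\|_\infty+[\nabla(V-V_a)^\flat]\prec t^{-1-a}$. Hence
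\begin{equation}\label{Psi}
\|\Psi\|_\infty+[\nabla\Psi]\prec t^{-a},
\end{equation}
which improves the second bound in \eqref{boot1}.

\emph{Step 3. The remainder.} By \eqref{LM},
\[
Lv=\M\Big\{ie^{-i\Theta}\partial_tw_t+\frac{\Delta f}{2t^2}\Big\}+\Big(m+y\cdot A_0-\frac12A^2\Big)v-\frac1tA\cdot Gv,
\]
where $m^\flat=\partial_t\Theta-V^\flat=(\Pi_t-1)V^\flat+\dot\Pi_t\Phi$. The norm $\|m\|_\infty+\|\nabla m\|_3$ is invariant under dilations, and it is $\prec t^{-1-\beta/3}$ by \eqref{moll} and \eqref{V}. Furthermore
\[
\|\jy^{-1}\nabla^2m\|_3\le\|\jy^{-1}\nabla^2V\|_3+t^{-1}\|\nabla^2\partial_t\Theta\|_3\prec t^{-4/3}+t^{-2+\beta}.
\]
By \eqref{mult} and \eqref{f}, the three terms of $Lv$ are therefore estimated in $X$ by
\[
t^{-1-2a}+t^{-2+4\beta},\qquad t^{-1-\beta/3}+t^{-4/3},\qquad t^{-4/3+2\beta}
\]
in the sense of $\prec$. Since $Lq=-Lv$, Proposition \ref{lin} gives $\|q\|_X\prec t^{-2a}$. This improves the first bound in \eqref{boot1}.

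Thus \eqref{boot1} holds on $[T,t_1]$. The first estimate of the proposition follows from \eqref{Psi} and \eqref{vua}. The second follows from \eqref{dJ} and the energy inequality for the wave equation.
\end{proof}

\section{The Cauchy problem with large initial time for $s>0$}

In this section we assume (H2). We may suppose that $s\le1/2$, and we set
\[
a=\beta s/4,\qquad\theta=1+a,\qquad b=\theta a .
\]
Thus $2a<\beta/3$ and $a<b<3a/2$. We write $\pi=p-A$, so that $J=\re\bar u\,\pi u$.

\begin{proposition}\label{ap2}
There is $T$ such that for every $t_1>T$ the solution defined by \eqref{data} satisfies, on $[T,t_1]$,
\[
\|u-U(t)\F^{-1}e^{-i\Phi_a}w\|_{H^1}+\|\partial A'\|_2\ls t^{-a/2}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Choice of the phase.} Fix $\Lambda$ such that $2\jy^6|w_t|\le\Lambda$ for all $t\ge1$, and let $\lambda=\Lambda t^{-3/2}\jy^{-5}$. Then $\jy|v|\le\lambda/2$, whatever the phase. We split the sources according to their size:
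\[
J^<=J\,\mathbf 1_{|J|\le\lambda^2},\qquad\rho^<=\rho\,\mathbf 1_{\rho\le\lambda^2},\qquad J^>=J-J^<,\qquad\rho^>=\rho-\rho^< .
\]
Let $A^<=\K_{t_1}J^<$ and $\phi^<=(-\Delta)^{-1}\rho^<$, and define $A^>$ and $\phi^>$ likewise. We choose $V=\phi^<-y\cdot A^<$ in \eqref{Phi}.

Let $q=u-v$ and $q_1=\pi u-yv$. Suppose that on some interval $[t_0,t_1]$ with $t_0\ge T$,
\begin{equation}\label{boot2}
\|q\|_2+\|q_1\|_2+\|\partial A'\|_2\le t^{-a}.
\end{equation}
The left hand side is continuous in $t$. At $t_1$ one has $\Psi=0$, $q=0$ and $A'=\partial_tA'=0$, and \eqref{rel} below shows that it is $\ls t_1^{-1/2}$. As in Section 5, it suffices to improve \eqref{boot2} by a power of $t$.

Set $\sigma=|q|+|q_1|$. Then
\[
\big|J-y|v|^2\big|+\big|\rho-|v|^2\big|\le2(\lambda\sigma+\sigma^2),
\]
while $|y||v|^2$ and $|v|^2$ are at most $\lambda^2/4$. Hence $\sigma\gtrsim\lambda$ wherever $|J|>\lambda^2$ or $\rho>\lambda^2$. It follows that
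\begin{equation}\label{split}
\big|J^<-y|v|^2\big|+\big|\rho^<-|v|^2\big|\ls\lambda\sigma,\qquad|J^>|+\rho^>\ls\sigma^2 .
\end{equation}

\emph{Step 2. The function $f$.} Interpolating between $\|w_t-w\|_2\ls t^{-\beta s}$ and $\|\jy^4(w_t-w)\|_2\ls1$, and arguing likewise for $t\partial_tw_t$, we get
\begin{equation}\label{wt}
\|\jy^2(w_t-w)\|_2+t\|\jy^2\partial_tw_t\|_2\ls t^{-2a}.
\end{equation}
By \eqref{boot2}, \eqref{split} and \eqref{wt},
\[
\|J^<-J_a\|_{3/2}\ls t^{-1-a},\qquad\|\rho^<-\rho_a\|_{9/8}\ls t^{-1/3-a}.
\]
By Lemma \ref{lK}, $[\phi_a^\flat]+[(\K_{t_1}J_a)^\flat]\ls t^{-1}$, and the differences $\phi^<-\phi_a$ and $A^<-\K_{t_1}J_a$ obey the same bound with $t^{-1-a}$. Thus $\Phi_a$ and $\Psi$ are of the form $F^0-y\cdot F^1$ with $\nabla\cdot F^1=0$, and $[F^0]+[F^1]$ is $\ls\ln t$ for $\Phi_a$ and $\ls t^{-a}$ for $\Psi$.

By \eqref{moll} and \eqref{rad}, $|\nabla^k\Theta|\ls t^{(k+1)\beta}\jy$. Therefore
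\begin{equation}\label{f2}
|\nabla^kf|\ls t^{2k\beta}\jy^{k-6}\quad(k\le2),\qquad\|\jy^{-1}(\partial_t\Theta-V^\flat)\|_3\prec t^{-1-\beta/3},
\end{equation}
and
\begin{equation}\label{f3}
\|\jy^{-1}(\Theta-\Phi_a)\|_{L^3+L^{9/2}}\ls t^{-a}.
\end{equation}
Since $\|A^\flat\|_6\ls t^{-1/2}$, we also have
\begin{equation}\label{rel}
\|\jy(\pi-y)v\|_2\le t^{-1}\|\jy\nabla f\|_2+\|A^\flat\|_6\|\jy f\|_3\ls t^{-1/2}.
\end{equation}

\emph{Step 3. The potentials of $\rho^>$ and $J^>$.} By \eqref{boot2} and the diamagnetic inequality, $\|u\|_6\ls\|\pi u\|_2\ls1$. Thus $J^>$ and $\rho^>$ are bounded in $L^{3/2}$, and they are $O(t^{-2a})$ in $L^1$ by \eqref{split}. For $3<r<\infty$ and $1/r+1/r'=1$, this gives
\begin{equation}\label{Lr}
\|PJ^>\|_{r'}+\|\rho^>\|_{r'}\le C_r\,t^{-2a(1-3/r)}.
\end{equation}
In this step $r$ is taken large, depending on the $\epsilon$ in $\prec$. The Hardy-Littlewood-Sobolev inequality, with target exponent $3r/(r-3)$, gives
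\begin{equation}\label{phi2}
\|\jy^2(\phi^>)^\flat f\|_2\prec t^{-1-2a}.
\end{equation}

Now fix $\tau\ge t_0$ and let $t\in I=[\tau,2\tau]\cap[t_0,t_1]$. We take $T$ so large that $\tau^\theta\ge4\tau$. Write $A^>=A^{\rm n}+A^{\rm f}$, where the near part $A^{\rm n}$ is generated by the source at times $t'\le\tau^\theta$ and the far part $A^{\rm f}$ by the source at times $\tau^\theta<t'\le t_1$.

For $A^{\rm n}$ we use the dual Strichartz inequality \cite{GVst}
\[
\Big\|\int e^{\pm i\omega t'}F(t')\,dt'\Big\|_{\dot H^{2/r-1}}\le C_r\|F\|_{L^\ell_tL^{r'}_x},\qquad\frac1\ell=\frac12+\frac1r,\quad2\le r<\infty .
\]
With \eqref{Lr} it gives $\|A^{\rm n}\|_{\dot H^{2/r}}\le C_r\tau^{\theta/\ell-2a(1-3/r)}$. We embed $\dot H^{2/r}$ in the Lebesgue space of exponent $6r/(3r-4)$ and pass to the variable $y$. Since $-3/2+\theta/2-2a=-1-3a/2$, we obtain
\begin{equation}\label{near}
\|\jy^3(A^{\rm n})^\flat f\|_2\prec\tau^{-1-3a/2}.
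\end{equation}

The far part vanishes if $\tau^\theta\ge t_1$. Otherwise it is, up to time $\tau^\theta$, the free wave with the Cauchy data of $A'-A^<$ at that time. Since $\|\partial A^<(t)\|_2\le\int_t^{t_1}\|\lambda^2\|_2\,dt'\ls t^{-1/2}$, the bound \eqref{boot2} at time $\tau^\theta$ gives
\begin{equation}\label{far1}
\|\nabla A^{\rm f}(t)\|_2\ls\tau^{-b}.
\end{equation}
We also need an $L^1$ estimate. By Kirchhoff's formula and Fubini's theorem,
\[
\int_I\int\jy^{-4}|(A^{\rm f})^\flat|\,dy\,dt\ls\int_{\tau^\theta}^{t_1}\int|PJ^>(t',x')|\,H(t',x')\,dx'dt',
\]
where
\[
H(t',x')=\tau^{-3}\int\frac{\mathbf 1_I(t'-|x-x'|)}{|x-x'|}\,\langle x/\tau\rangle^{-4}\,dx .
\]
On the support of the integrand $|x-x'|\simeq t'$. Hence $\|H(t')\|_\infty\ls1/t'$ and $\|H(t')\|_1\ls\tau t'\le t'^2$, so that $\|H(t')\|_r\ls t'^{-1+3/r}$. By \eqref{Lr},
\begin{equation}\label{far2}
\int_I\int\jy^{-4}|(A^{\rm f})^\flat|\,dy\,dt\prec\tau^{-2b}.
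\end{equation}

\emph{Step 4. Correction of $v$ on $I$.} Let $\kappa(y)=c\,\tau^{3/2}\exp(-\langle\tau^{1/2}y\rangle)$, with $c$ chosen so that $\int\kappa=1$. Define
\[
\vartheta(t,y)=y\cdot\int_\tau^t\kappa*(A^{\rm f})^\flat\,dt',\qquad g(y)=\jy\int_I\kappa*|(A^{\rm f})^\flat|\,dt',
\]
and
\[
Z=e^{i\vartheta-g},\qquad\tilde v=\M(Zf).
\]
Since $|\nabla^k\kappa|\ls\tau^{k/2}\kappa$, we have $|\nabla^k\vartheta|+|\nabla^kg|\ls\tau^{k/2}g$ for $k\le2$. Setting $\gamma=\min(g,1)$, we obtain $|Z|\le1$ and
\begin{equation}\label{Z}
|Z-1|+\tau^{-1/2}|\nabla Z|+\tau^{-1}|\nabla^2Z|\ls\gamma,\qquad\|\jy^{-5/2}\gamma\|_2\prec\tau^{-b}.
\end{equation}
The last estimate follows from $\gamma^2\le g$ and \eqref{far2}.

We claim that on $I$
\begin{equation}\label{key}
\|\jy^2(\tilde v-v)\|_2+\tau\|\jy^2L\tilde v\|_2\prec\tau^{-b},\qquad\|\jy(\pi-y)\tilde v\|_2\ls\tau^{-1/2}.
\end{equation}
The bound on $\tilde v-v$ follows from \eqref{f2} and \eqref{Z}, and the last bound is proved as \eqref{rel}. By \eqref{LM}, $L\tilde v=\M(R_1+R_2+R_3+R_4)$, where
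\begin{align*}
R_1&=Z\big\{ie^{-i\Theta}\partial_tw_t+(\partial_t\Theta-V^\flat)f\big\},\\
R_2&=\big\{y\cdot A_0^\flat+y\cdot(A^{\rm n})^\flat-(\phi^>)^\flat-\tfrac12(A^\flat)^2\big\}Zf,\\
R_3&=y\cdot\big\{(A^{\rm f})^\flat-\kappa*(A^{\rm f})^\flat\big\}Zf,\\
R_4&=(2t^2)^{-1}\Delta(Zf)-it^{-1}A^\flat\cdot\nabla(Zf).
\end{align*}
By \eqref{wt} and \eqref{f2}, $\|\jy^2R_1\|_2\ls\tau^{-1-2a}$. For $R_2$ we use \eqref{phi2}, \eqref{near} and
\[
\|A_0^\flat\|_2+\|A_0^\flat\|_4^2\ls t^{-3/2},\qquad\|A'^\flat\|_6\ls t^{-1/2-a},
\]
which give $\|\jy^2R_2\|_2\prec\tau^{-1-3a/2}$. By \eqref{far1},
\[
\|\jy^2R_3\|_2\ls\tau^{-1/2}\|\nabla(A^{\rm f})^\flat\|_2\ls\tau^{-1-b}.
\]
Finally, by \eqref{f2} and \eqref{Z},
\[
|\Delta(Zf)|\ls\tau\gamma\jy^{-6}+\tau^{2/3}\jy^{-4},\qquad|\nabla(Zf)|\ls\tau^{1/2}\gamma\jy^{-6}+\tau^{1/6}\jy^{-5}.
\]
We estimate $A_0^\flat$ in $L^2$ and $A'^\flat$ in $L^6$, and use $\|\jy^{-4}\gamma\|_3\prec\tau^{-2b/3}$. This gives
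\[
\|\jy^2R_4\|_2\prec\tau^{-1-b}+\tau^{-4/3}+\tau^{-1-a-2b/3}\ls\tau^{-1-b},
\]
and \eqref{key} is proved.

\emph{Step 5. Charge and energy.} By \eqref{dt} and \eqref{key}, the variation of $\|u-\tilde v\|_2$ over $I$ is $\prec\tau^{-b}$, and hence so is that of $\|q\|_2$. We cover $[t,t_1]$ by the intervals $I$ with $\tau=2^jt$, $j\ge0$. Since $q(t_1)=0$, summation gives
\begin{equation}\label{q}
\|q\|_2\prec t^{-b}.
\end{equation}

Consider now the modulated energy
\[
\mathcal H=\tfrac12\big(\|q_1\|_2^2+\|\partial A'\|_2^2+\|\nabla\phi\|_2^2\big)
\]
and the functional $\mathcal Q(h)=\frac12\|yh\|_2^2-\re\langle u,y^2h\rangle$. Expanding the squares, integrating by parts in $\langle\pi u,yv\rangle$ and using \eqref{rel}, we find
\begin{equation}\label{H}
\mathcal H=\mathcal E-\tfrac12\|\partial A_0\|_2^2-\langle\partial A',\partial A_0\rangle+\mathcal Q(v)+O(t^{-1/2}).
\end{equation}
The first two terms are constant. The derivative of $\langle\partial A',\partial A_0\rangle$ is $\langle J,\partial_tA_0\rangle$. In the decomposition
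\[
J=\re(\bar u\,yv+\bar vq_1)+\re\bar qq_1 ,
\]
the first part is $O(t^{-3/2})$ in $L^2$ and the second is $\prec t^{-a-b}$ in $L^1$, by \eqref{boot2} and \eqref{q}. By (H2), $|\langle J,\partial_tA_0\rangle|\prec t^{-1-a-b}$.

It remains to estimate the variation of $\mathcal Q(v)$. On $I$, by \eqref{key} and \eqref{q},
\[
|\mathcal Q(\tilde v)-\mathcal Q(v)|=\Big|\tfrac12\|y(\tilde v-v)\|_2^2-\re\langle q,y^2(\tilde v-v)\rangle\Big|\prec\tau^{-2b}.
\]
By \eqref{Lm}, $[L,y^2]=2it^{-1}y\cdot(\pi-y)+3t^{-2}$. Hence, by \eqref{dt} and \eqref{key},
\[
\Big|\frac d{dt}\mathcal Q(\tilde v)\Big|=\Big|\im\langle\tilde v-u,y^2L\tilde v\rangle+\im\big\langle\tfrac12\tilde v-u,[L,y^2]\tilde v\big\rangle\Big|\prec\tau^{-1-2b}+\tau^{-3/2}.
\]
Summing over the dyadic intervals, we see that the variation of $\mathcal Q(v)$ over $[t,t_1]$ is $\prec t^{-2b}$. Moreover $\mathcal H(t_1)\ls t_1^{-1}$, by \eqref{rel} and $\|\nabla\phi\|_2\ls\|\rho\|_{6/5}$. Thus \eqref{H} yields $\mathcal H\prec t^{-a-b}$. Together with \eqref{q}, this shows that the left hand side of \eqref{boot2} is $\prec t^{-(a+b)/2}$. Since $b>a$, \eqref{boot2} holds on $[T,t_1]$ for $T$ large enough.

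\emph{Step 6. Conclusion.} We have $pq=q_1+Aq-(\pi-y)v$ and
\[
\|Aq\|_2\le\|A\|_6\|q\|_2^{1/2}\|q\|_6^{1/2}\ls t^{-a/2}.
\]
Hence $\|q\|_{H^1}\ls t^{-a/2}$. By \eqref{G} and \eqref{f2},
\[
\|v-U(t)\F^{-1}f\|_{H^1}\ls t^{-1}\|f\|_{Y^2}\ls t^{-2/3}.
\]
By \eqref{wt} and \eqref{f3}, $\|\jy(f-e^{-i\Phi_a}w)\|_2\ls t^{-a}$. These three estimates complete the proof.
\end{proof}

\section{Final results}

We now return to general data satisfying (H1) or (H2) and prove the results of Section 2. Fix $\zeta\in C_0^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit ball, and let $\eta_n=n^3\eta(n\,\cdot)$.

\begin{proof}[Proof of Proposition \ref{main1}, part (1), and of Proposition \ref{main2}]
Let $w^n=\zeta(\cdot/n)(\eta_n*w)$ and $A_0^n=\eta_n*A_0$. These data satisfy the relevant assumption uniformly in $n$. Indeed $x\cdot A_0^n=\eta_n*(x\cdot A_0)$ as in \eqref{rad}, and the commutator of $S$ with the convolution by $\eta_n$ is a convolution whose kernel is bounded in $L^1$.

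Let $(u^n,A^n)$ be the global solution defined by \eqref{data} with these data and with $t_1=n$. Proposition \ref{ap1} or \ref{ap2} applies, with $T$ independent of $n$. In particular the charge and the energy at time $T$ are bounded uniformly in $n$. Since
\[
\|Au\|_2\ls\|\nabla A\|_2\|u\|_2^{1/2}\|\nabla_Au\|_2^{1/2},
\]
the conservation laws imply that $(u^n,A^n,\partial_tA^n)$ is bounded in $L^\infty(\R,H^1\times\dot H^1\times L^2)$. By the equations, $\partial_tu^n$ and $\partial_t^2A^n$ are bounded in $L^\infty(\R,H^{-1})$.

Along a subsequence, $(u^n,A^n,\partial_tA^n)$ therefore converges weakly at every time to a weakly continuous limit $(u,A,\partial_tA)$. Moreover $(u^n,A^n)\to(u,A)$ strongly in $L^r_{loc}$ for $r<6$, locally uniformly in time. It follows that at every time $\rho^n\rightharpoonup\rho$ in $L^{6/5}$, $\phi^n\rightharpoonup\phi$ in $L^6$, and $PJ^n\rightharpoonup PJ$ in $L^{3/2}$. Hence $(u,A)$ is a finite energy solution on $\R$.

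Finally, $\|J_a^n-J_a\|_2=o(1)\,t^{-3/2}$ and $\|\rho_a^n-\rho_a\|_{6/5}=o(1)\,t^{-1/2}$. Thus $\K_nJ_a^n\to A_a$ in the energy norm and $\phi_a^n\to\phi_a$ in $\dot H^1$, uniformly for $t\ge1$. By homogeneity, $\Phi_a^n(t)\to\varphi\ln t$ in $L^6_{loc}$ for each $t$, so that $e^{-i\Phi_a^n(t)}w^n\to e^{-i\varphi\ln t}w$ in $L^2$. The required estimates now follow from those of Propositions \ref{ap1} and \ref{ap2} by weak lower semicontinuity, with $\alpha=a/2$. Under (H1) we also obtain $[\nabla\varphi]<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main1}, part (2)]
Let $(u_i,A_i)$, $i=1,2$, be two such solutions, with associated $\rho_i$, $J_i$, $\phi_i$ and $L_i$. We may assume that \eqref{r1} holds for both with the same $\alpha$, smaller than the number $a$ of Section 5. In this proof the constants may depend on the two solutions.

Let $v$ be given by \eqref{v} with $\Phi=\varphi\ln t$. By Lemma \ref{lv}, $\|u_i-v\|_X\ls t^{-\alpha}$. Since $|v|=t^{-3/2}|w_t(y)|$, it follows from \eqref{G}, \eqref{sob} and \eqref{f} that $\|u_i\|_X\prec1$ and
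\begin{gather}
\|\jy u_i\|_r+\|\nabla u_i\|_r\ls t^{-\delta(r)}\quad(2\le r\le6),\qquad\|u_i\|_r\ls t^{-1}\quad(6\le r\le\infty),\label{u1}\\
\|\mathbf 1_{|y|\ge R}\jy u_i\|_2\le\|\mathbf 1_{|y|\ge R}\jy w\|_2+Ct^{-\alpha}.\label{u2}
\end{gather}
Moreover $\|A_i\|_6\ls1$, so that $\|J_i\|_2\ls t^{-3/2}$. The free wave $A_i-A_0-\K_\infty J_i$ has energy tending to zero, and therefore vanishes.

Let $B=A_1-A_2$ and $\chi=\phi_1-\phi_2$. For $T_1\ge T'$ let
\[
D=\sup_{t\ge T_1}t^{1/3+\alpha}\big([B]+[\chi]\big).
\]
For any real $\psi$ with bounded gradient, set $\tilde u=e^{-i\psi}u_2$ and $z=u_1-\tilde u$. Since $P$ annihilates gradients,
\begin{equation}\label{PJ}
P(J_1-J_2)=P\big\{\im\bar z\nabla(u_1+\tilde u)-A_1(\rho_1-\rho_2)-(B+\nabla\psi)\rho_2\big\},
\end{equation}
and $|\rho_1-\rho_2|\le|z|(|u_1|+|u_2|)$. We first take $\psi=0$. Then $\|z\|_2\ls t^{-\alpha}$ and $\|B\rho_2\|_{3/2}\le\|B\|_6\|\rho_2\|_2\ls t^{-3/2}$, so that \eqref{u1} and Lemma \ref{lK} show that $D$ is finite. Being nonincreasing in $T_1$, it is bounded uniformly in $T_1$.

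Now let $R$ be a large integer, let $\zeta_R=\zeta(y/R)$, and choose
\[
\psi^\flat(t)=-\int_t^\infty\zeta_R\big(\eta_R*\chi^\flat-y\cdot(\eta_R*B^\flat)\big)\,dt' .
\]
Then $\|\nabla^k\psi\|_\infty\le C_RD\,t^{-k-\alpha}$ for $k\le2$ and $t\ge T_1$. Using $p=y-t^{-1}G$, we compute
\[
-e^{i\psi}L_1z=\Big\{m-\tfrac1t(B+\nabla\psi)\cdot G-\tfrac12B\cdot(A_1+A_2)-A_1\cdot\nabla\psi-\tfrac i2\Delta\psi-\tfrac12|\nabla\psi|^2\Big\}u_2,
\]
where
\[
m^\flat=\zeta_R\big\{(\eta_R*\chi^\flat-\chi^\flat)-y\cdot(\eta_R*B^\flat-B^\flat)\big\}-(1-\zeta_R)(\chi^\flat-y\cdot B^\flat).
\]
We estimate the mollifier differences in $L^3$ as in \eqref{moll}, against $\|\jy u_2\|_6$. In the outer region we estimate $\chi$ and $B$ in $L^{9/2}$, against $\|\mathbf 1_{|y|\ge R}\jy u_2\|_{18/5}$. By \eqref{u1} and \eqref{u2},
\[
\|mu_2\|_2\ls D\,t^{-1-\alpha}\Big(R^{-1/3}+\|\mathbf 1_{|y|\ge R}\jy w\|_2^{1/3}+t^{-\alpha/3}\Big).
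\]
The other terms containing $B$ are bounded by
\[
C\|B\|_{9/2}\Big(t^{-1}\|Gu_2\|_{18/5}+\|A_1+A_2\|_6\|u_2\|_9\Big)\ls D\,t^{-5/4-\alpha},
\]
and those containing $\psi$ by $C_RD\,t^{-3/2-\alpha}$. Since $\|z(t)\|_2\to0$, the $L^2$ inequality for $L_1$ gives
\[
\|z(t)\|_2\le\varepsilon D\,t^{-\alpha}\qquad(t\ge T_1),
\]
where $\varepsilon$ is as small as we wish if first $R$ and then $T_1$ are large enough.

We substitute this bound into \eqref{PJ} and use $\|B\rho_2\|_{3/2}\le\|B\|_{9/2}\|u_2\|_{9/2}^2$. This yields
\[
\|P(J_1-J_2)\|_{3/2}\le\big(C\varepsilon+C_Rt^{-1}\big)D\,t^{-1-\alpha},\qquad\|\rho_1-\rho_2\|_{9/8}\le C\varepsilon D\,t^{-1/3-\alpha},
\]
with $C$ independent of $R$ and $T_1$. By Lemma \ref{lK}, $D\le(C\varepsilon+C_RT_1^{-1})D$. Hence $D=0$ for suitable $R$ and $T_1$. Then $B$, $\psi$ and $z$ vanish on $[T_1,\infty)$.

On $[T',T_1]$, the same estimates with $\psi=0$ give $[\chi]\le C\|z\|_2$ and
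\[
\|z(t)\|_2+[B(t)]\le C\int_t^{T_1}(t'-t)^{-1/3}\big(\|z\|_2+[B]\big)(t')\,dt' ,
\]
where $C$ now depends on $T_1$. By Gronwall's inequality the two solutions coincide on $[T',T_1]$ as well.
\end{proof}

\end{document}
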